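# Infinite descent on Gross's abelian varieties for primes q ≡ 7 mod 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coates, Li and Li determined the Iwasawa module $X(J_\infty)$ attached to the splitting field $J$ of $x^4+q$ for primes $q\equiv7\bmod16$. We determine it for every prime $q\equiv7\bmod8$. For all but finitely many such $q$, we also determine the Mordell–Weil rank and the $\mathfrak P$-primary Tate–Shafarevich group of Gross's abelian variety over $J_\infty$, together with those of its small quadratic twists. The main tool is a non-vanishing theorem for Hecke $L$-values that covers the whole tower.

## 1. Introduction

### Notation

Let $q\equiv7\bmod8$ be prime and $K=\mathbb Q(\sqrt{-q})\subset\mathbb C$. Let $\mathcal O$ be its ring of integers, $h$ its class number (which is odd), and $\mathfrak q=(\sqrt{-q})$. Write $2\mathcal O=\mathfrak p\mathfrak p^*$. The corresponding embeddings $\iota,\iota^*:K\to\mathbb Q_2$ are labelled so that $\iota(\sqrt{-q})\equiv1\bmod4$.

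Let $K_\infty=\bigcup K_n$ be the $\mathbb Z_2$-extension of $K$ unramified outside $\mathfrak p$. For a finite extension $E/K$ put $E_n=EK_n$. Let $X(E_\infty)$ be the Galois group of the maximal abelian 2-extension of $E_\infty$ unramified outside $\mathfrak p$.

Let $R\equiv1\bmod4$ be a squarefree integer prime to $q$. The main case is $R=1$. Put
$$F=K\Big(\sqrt{-R\sqrt{-q}}\Big),\qquad D=K(\sqrt{-1}),\qquad J=FD.$$
Thus $J$ is the splitting field of $x^4+qR^2$.

Let $B/K$ be the twist by $K(\sqrt R)/K$ of the restriction of scalars, from the Hilbert class field to $K$, of Gross's elliptic curve [Gr]. Put $\mathcal B=\mathrm{End}_K(B)$ and $\mathcal T=\mathcal B\otimes\mathbb Q$, a field of degree $h$ over $K$. Let $\mathfrak P$ be the degree one prime of $\mathcal B$ above $\mathfrak p$ used in [CLL, Li], so that $J_\infty=D(B_{\mathfrak P^\infty})$. Finally, set
$$r=\#\{\text{primes of }K_\infty\text{ dividing }R\mathfrak q\},\qquad t=\#\{\text{primes of }K_\infty\text{ dividing }\mathfrak p^*\}.$$

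These numbers are explicit. Suppose $\mathfrak w\ne\mathfrak p$ is prime and $\mathfrak w^h=(w)$ with $\iota(w)\equiv1\bmod4$. Then $2^{\mathrm{ord}_2(\iota(w)-1)-2}$ primes of $K_\infty$ lie above $\mathfrak w$ [Li, §1]. For $R=1$ we have $r=2^{\mathrm{ord}_2(q+1)-3}$. Also $t=1$ if and only if $q\equiv7\bmod16$ [CLL, Lemma 2.3, Proposition 2.4].

### Previous results

For $q\equiv7\bmod16$ and $R=1$, the main theorem of Coates–Li–Li [CLL] is that $X(J_\infty)\cong\mathbb Z_2$. They deduce that $\dim_{\mathbb Q}B(J_\infty)\otimes\mathbb Q=2h$ and $Ш(B/J_\infty)(\mathfrak P)=0$.

The best later result I know is due to J. Li [Li]. He proves $X(F_\infty)\cong\mathbb Z_2^{r-1}$ for all $q$, and $X(J_\infty)\cong\mathbb Z_2^{2r-1}$ for $q\equiv7\bmod16$. This gives the sum of the Mordell–Weil rank over $\mathcal T$ and the corank of $Ш(\mathfrak P)$, but not the two summands. For $q\equiv15\bmod32$ and $R=1$, his Theorem 5.2 reduces the finiteness of the Selmer groups over the $K_n$ to the non-vanishing of the values $L(B/K_n,1)$.

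Let $\phi$ be any of the $h$ complex Hecke characters of $B/K$ of infinity type $(1,0)$. Non-vanishing theorems for self-dual twists of $\phi$ are proved in [R1, R2, MY, LX, KeL, Ya]. For $R=1$, Coates–Li [CL] prove $L(\phi\chi,1)\neq0$ for finite order characters $\chi$ of $\mathrm{Gal}(F_\infty/K)$, provided that $q\equiv7\bmod16$ or $\chi$ is ramified at $\mathfrak q$. Their method needs the relevant Iwasawa module to vanish.

### New results

**Theorem A.** For every prime $q\equiv7\bmod8$ and every $R$,
$$X(J_\infty)\cong\mathbb Z_2^{\,2r+2t-3},\qquad X(D_\infty)\cong\mathbb Z_2^{\,t-1}.$$
More generally, let $E/K_\infty$ be any finite Galois 2-extension, with ramification indices $e_w$. The Galois group of the maximal pro-2 extension of $E$ unramified outside $\mathfrak p$ is a free pro-2 group of rank
$$1-[E:K_\infty]+\sum_{w\nmid\mathfrak p}(e_w-1).$$

Complex conjugation gives the same result for the module $X^*(J^*_\infty)$ of [CLL].

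In §8 we define an absolute constant $q_0$ and a set $\mathcal Q$ containing at most one prime. Consider the condition

$$(*)\qquad R=1,\ \ q>e^{800},\ \ q\notin\mathcal Q;\qquad\text{or}\qquad q>q_0,\ \ |R|\le q^{1/61}.$$

**Theorem B.**

1. For every $q$ and $R$, we have $B(J_\infty)\otimes\mathbb Q=B(D_\infty)\otimes\mathbb Q$, and $Ш(B/J_\infty)(\mathfrak P)$ is divisible of corank at least $t-1$. For $R=1$, this group vanishes if and only if $q\equiv7\bmod16$.
2. For $R=1$ and every $q$, we have $B(J_\infty)\otimes\mathbb Q=B(D_{22})\otimes\mathbb Q$.
3. Assume $(*)$. Then $B(J_\infty)\otimes\mathbb Q=B(D)\otimes\mathbb Q$ has dimension $2h$, the group $Ш(B/J_n)$ is finite for every finite $n$, and
$$Ш(B/J_\infty)(\mathfrak P)\cong(\mathbb Q_2/\mathbb Z_2)^{2r+2t-4}.$$

So for $R=1$ and large $q$ the Mordell–Weil rank over $\mathcal T$ is always one, while the corank of $Ш$ is unbounded as $q$ varies. Theorem B rests on the following result. All Hecke $L$-functions in this paper are primitive.

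**Theorem C.** Let $\chi$ be a finite order character of $\mathrm{Gal}(J_\infty/K)$. Then $L(\phi\chi,1)\ne0$ in each of these cases:

1. $\chi$ does not factor through $\mathrm{Gal}(D_\infty/K)$;
2. $R=1$ and $\chi$ does not factor through $\mathrm{Gal}(D_{22}/K)$;
3. $(*)$ holds and $\chi$ does not factor through $\mathrm{Gal}(D/K)$.

Together with [R1], this shows that $L(B/K_n,1)\neq0$ for all $n$ when $R=1$ and $(*)$ holds.

The constant $q_0$ is ineffective. I do not prove Theorem B(3) for the finitely many primes that $(*)$ excludes when $R=1$.

The proof of Theorem A adapts to $p=2$ the free product method of Neukirch and Wingberg (see [Wi], and [Kt] for Kida-type formulas at odd $p$). Averaging $L$-values over Galois conjugates is Rohrlich's idea [R2, R3], and character sum bounds are used for self-dual twists in [R2, MY, LX]. Here we prove two estimates for non-self-dual twists, one for large conductors and one for small conductors. Their ranges overlap when $q$ is large.

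## 2. Proof of Theorem A

Choose a finite set $\Sigma$ of primes of $K$, with $\mathfrak p^*\in\Sigma$ and $\mathfrak p\notin\Sigma$, such that $E/K_\infty$ is unramified outside $S=\Sigma\cup\{\mathfrak p\}$. Let $G$ be the Galois group of the maximal pro-2 extension of $K_\infty$ unramified outside $S$.

There are finitely many primes $v$ of $K_\infty$ above $\Sigma$. For each, let $G_v$ be the maximal pro-2 quotient of the absolute Galois group of $K_{\infty,v}$. The field $K_{\infty,v}$ is the unramified $\mathbb Z_2$-extension of a local field, so $G_v$ equals its inertia subgroup.

**Lemma 2.1.** The map from the free pro-2 product of the $G_v$ to $G$ is an isomorphism.

*Proof.* We take cohomology with coefficients in $\mathbb F_2=\mu_2$. Let $k=K_n$, and let $G_{k,S}$ be the Galois group of its maximal extension unramified outside $S$.

Let $\mathcal L$ be the Selmer structure with no condition at the unique prime above $\mathfrak p$ and the unramified condition elsewhere. Since $X(K_\infty)=0$ [CLL, §2], the only quadratic extension of $k$ unramified outside $\mathfrak p$ is $K_{n+1}$. Thus $\dim H^1_{\mathcal L}=1$.

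The field $k$ has $2^n$ complex places, and $\dim H^1(k_{\mathfrak p})=2^n+2$. The Greenberg–Wiles formula [NSW, (8.7.9)] gives
$$\dim H^1_{\mathcal L}-\dim H^1_{\mathcal L^\perp}=\sum_v(\dim\mathcal L_v-1)=(2^n+1)-2^n=1.$$
Hence $H^1_{\mathcal L^\perp}=0$. The dual Selmer group stays zero when we drop the conditions above $\Sigma$. The same formula then shows that
$$0\to\mathbb F_2\to H^1(G_{k,S})\to\bigoplus_{v\mid\Sigma}H^1(k_v)/H^1_{\rm ur}(k_v)\to0$$
is exact. Also $Ш^1(G_{k,S},\mu_2)\subset H^1_{\mathcal L^\perp}=0$. By Poitou–Tate duality, $H^2(G_{k,S})$ therefore injects into $\bigoplus_{v\mid S}\mathrm{Br}(k_v)[2]$.

Take the direct limit over $n$. The initial term $\mathbb F_2$, the unramified classes and the local Brauer classes all die. Passing to a maximal pro-2 quotient preserves $H^1$, and inflation from it is injective on $H^2$. So $H^1(G)\cong\bigoplus_vH^1(G_v)$ and $H^2(G)=0$. A homomorphism of pro-2 groups that is bijective on $H^1$ and injective on $H^2$ is an isomorphism [NSW, (1.6.15)]. ∎

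Let $G'\subset G$ be the subgroup fixing $E$, of index $d$. By the Kurosh subgroup theorem [NSW, (4.2.1)], $G'$ is the free product of one inertia group for each prime $w$ of $E$ above $\Sigma$, and a free pro-2 group of rank
$$1-d+\sum_v\big(d-\#\{w\mid v\}\big)=1-d+\sum_{w\nmid\mathfrak p}(e_w-1).$$
Dividing by the closed normal subgroup generated by the inertia groups leaves this free factor. This proves the general statement.

At $\mathfrak p^*$, the extension $D/K$ is ramified. The extension $F/K$ is unramified there, because $\iota^*(-R\sqrt{-q})\equiv1\bmod4$. At the primes dividing $R\mathfrak q$, $F/K$ is ramified and $D/K$ is not. Hence $[J_\infty:K_\infty]=4$, and exactly $2r+2t$ primes $w\nmid\mathfrak p$ of $J_\infty$ are ramified, each with $e_w=2$. For $D_\infty$ the degree is 2 and there are $t$ such primes. Abelianizing proves Theorem A. ∎

## 3. Galois conjugation

Let $\epsilon$ be the quadratic character of $(\mathcal O/\mathfrak q)^\times$, and let $\chi_4$ be the non-trivial Dirichlet character modulo 4. Put $\epsilon_R(\alpha)=\big(\frac{N\alpha}{|R|}\big)$, a primitive character modulo $R\mathcal O$. Primitive characters are extended by zero.

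Let $\Phi$ be the set of the $h$ Hecke characters with $\phi((\alpha))=\epsilon(\alpha)\epsilon_R(\alpha)\alpha$. They are the compositions of the Serre–Tate character of $B$ with the $h$ embeddings of $\mathcal T$ into $\mathbb C$ over $K$ (see [Gr] and [CLL, §4]).

Let $\chi_F,\chi_D$ be the quadratic characters of $F/K$ and $D/K$. Every finite order character of $\mathrm{Gal}(J_\infty/K)$ is uniquely of the form
$$\chi=\kappa\,\chi_F^a\,\chi_D^j,\qquad a,j\in\{0,1\},$$
where $\kappa$ is a character of $\mathrm{Gal}(K_\infty/K)\cong\mathbb Z_2^\times/\{\pm1\}$. By the ramification found in §2, $\phi\chi((\alpha))=\omega(\alpha)\alpha$, where
$$\omega=\vartheta\cdot(\xi\circ\iota),\qquad \vartheta=(\epsilon\epsilon_R)^{1-a}(\chi_4\circ\iota^*)^j.$$
Here $\xi$ is a primitive Dirichlet character of some conductor $2^n$, and a factor with exponent zero is omitted. Necessarily $\omega(-1)=-1$. If $a=0$ and $\kappa\ne1$, then $n\geq3$ and $\kappa$ has order $2^{n-2}$.

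For a function $f$ on $\mathcal O$ that is periodic modulo a non-zero ideal, put
$$Z(f,s)=\sum_{\alpha\ne0}f(\alpha)\,\alpha\,|\alpha|^{-2s}.$$
This series has an entire continuation, and we write $Z(f)=Z(f,1)$. It vanishes identically if $f$ is even. For $n\ge2$ define
$$\delta_n(\alpha)=\begin{cases}1&\text{if }\alpha\equiv1\bmod\mathfrak p^n,\\-1&\text{if }\alpha\equiv1+2^{n-1}\bmod\mathfrak p^n,\\0&\text{otherwise.}\end{cases}$$

**Lemma 3.1.** If $L(\phi\chi,1)=0$, then $Z(\omega)=0$. If also $n\ge2$, then $Z(\vartheta\delta_n)=0$.

*Proof.* The function $L(\phi\chi,s)$ is the $L$-function of a newform of weight two. By Shimura [Sh, Theorem 1], its vanishing at $s=1$ is preserved under $\mathrm{Aut}(\mathbb C/K)$.

Since $h$ is odd, $\mathcal T$ and $K(\mu_{2^\infty})$ are linearly disjoint over $K$. Also $K\cap\mathbb Q(\mu_{2^\infty})=\mathbb Q$. Therefore $L(\phi'\chi^c,1)=0$ for all $\phi'\in\Phi$ and all odd $c$. Orthogonality of class group characters gives
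$$\sum_{\phi'\in\Phi}L(\phi'\chi^c,s)=\frac h2Z(\omega^c,s).$$
So $Z(\omega^c)=0$ for all odd $c$.

The characters $\xi^c$ are exactly the primitive characters modulo $2^n$ with the same parity as $\xi$. If $\xi'$ has the other parity, then $\vartheta\cdot(\xi'\circ\iota)$ is even. Thus $Z(\vartheta\cdot(\xi'\circ\iota))=0$ for every primitive $\xi'$ modulo $2^n$. The sum of all these $\xi'\circ\iota$ is $2^{n-2}\delta_n$. ∎

## 4. Proof of Theorem C(1)

**Lemma 4.1.** Let $\mathfrak a\subset\mathbb C$ be a lattice and $\eta:\mathfrak a\to\{\pm1\}$ a non-trivial character with kernel $\Lambda$. For $z\notin\mathfrak a$, let $\mathcal E(z)$ be the value at $s=1$ of the continuation of
$$\sum_{\lambda\in\mathfrak a}\eta(\lambda)\,\overline{(z+\lambda)}\,|z+\lambda|^{-2s}.$$
If $\mathcal E(z)=0$, then $2z\in\Lambda$.

*Proof.* The analogous value for the sum over $\Lambda$ is the Weierstrass function $\zeta(z,\Lambda)$ minus an $\mathbb R$-linear function of $z$ [GS, §1]. So for $\lambda_1\in\mathfrak a\setminus\Lambda$,
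$$\mathcal E(z)=\zeta(z,\Lambda)-\zeta(z+\lambda_1,\Lambda)+\text{constant}.$$
Thus $\mathcal E$ is meromorphic, with simple poles exactly on $\mathfrak a$. By its definition it is odd, and $\mathcal E(z+\lambda)=\eta(\lambda)\mathcal E(z)$ for $\lambda\in\mathfrak a$. Hence $\mathcal E^2$ is an elliptic function of order two for $\mathfrak a$, and $\mathcal E$ has exactly one zero modulo $\mathfrak a$.

Choose $\lambda_0\in\Lambda\setminus2\mathfrak a$. Then $\mathcal E(\lambda_0/2)=\mathcal E(-\lambda_0/2)=-\mathcal E(\lambda_0/2)$. So the set of zeros is $\lambda_0/2+\mathfrak a$. ∎

In case (1) of Theorem C we have $a=1$. As $\omega$ is odd, there are three possibilities. In each we define a function $f$ and an ideal $\mathfrak a$.

| Case | $f$ | $\mathfrak a$ |
|---|---|---|
| $j=0,\ n\ge2$ | $\delta_n$ | $\mathfrak p^{n-1}$ |
| $j=1,\ n=0$ | $\chi_4\circ\iota^*$ | $\mathfrak p^*$ |
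| $j=1,\ n\ge3$ | $\delta_n\cdot(\chi_4\circ\iota^*)$ | $\mathfrak p^{n-1}\mathfrak p^*$ |

In each case $f$ is supported on $1+\mathfrak a$, and $\eta(\lambda)=f(1+\lambda)$ is a non-trivial character of $\mathfrak a$. Moreover $f(-1)\neq1$, so $2\notin\ker\eta$. Lemma 4.1 gives $Z(f)=\overline{\mathcal E(1)}\ne0$. By Lemma 3.1, $L(\phi\chi,1)\ne0$. ∎

## 5. A summation formula

In §§5–8 we assume $a=0$ and $n\ge3$. Put
$$\theta=\epsilon_R\cdot(\chi_4\circ\iota^*)^j,\qquad\mathfrak m=R(\mathfrak p^*)^{2j},\qquad\mathfrak n=\mathfrak p^n\mathfrak m,$$
$$M_0=N\mathfrak m=4^jR^2,\qquad M=N\mathfrak n=2^nM_0.$$
Then $\vartheta=\epsilon\theta$, and $\theta$ is primitive modulo $\mathfrak m$.

Write $e(x)=e^{2\pi ix}$ and choose $q'$ with $qq'\equiv1\bmod M$. For a function $f$ on $\mathcal O/\mathfrak n$, define
$$f^*(\gamma)=\sum_{\alpha\bmod\mathfrak n}f(\alpha)\,e\big(-q'\,\mathrm{Tr}(\alpha\bar\gamma)/M\big)\qquad(\gamma\in\mathfrak n),$$
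and put $f^*(\gamma)=0$ for $\gamma\in\mathcal O\setminus\mathfrak n$. Then $f^*$ is periodic modulo $M\mathcal O$. For any bounded $f$ on $\mathcal O$ and $U>0$, put
$$P(f,U)=\sum_{0\neq\alpha\in\mathcal O}\frac{\epsilon(\alpha)f(\alpha)}{\bar\alpha}\,e^{-\pi|\alpha|^2/U^2}.$$

**Lemma 5.1.** If $f$ is a function on $\mathcal O/\mathfrak n$ and $UV=qM/2$, then
$$Z(\epsilon f)=P(f,U)+P(f^*,V).$$

*Proof.* The different $\mathfrak q$ is prime to $M$. So as $\gamma$ runs over $\mathfrak n/M\mathcal O$, the exponentials defining $f^*$ run over all additive characters of $\mathcal O/\mathfrak n$.

Put $c=2/(qM)$. Combine Fourier inversion modulo $\mathfrak n$ with the quadratic Gauss sum modulo $q$, using $(\frac2q)=(\frac Mq)=1$. The Chinese remainder theorem gives
$$\epsilon(\alpha)f(\alpha)=\frac1{iM\sqrt q}\sum_{\gamma\in\mathfrak n/M\mathfrak q}\epsilon(\gamma)f^*(\gamma)\,e\big(\mathrm{Re}(\alpha\,\overline{c\gamma})\big).$$
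The lattice $\mathcal O$ has covolume $\sqrt q/2$, and its dual under $\mathrm{Re}(\alpha\bar\beta)$ is $cM\mathfrak q$. Also
$$\int_{\mathbb C}z\,e^{-\pi u|z|^2}e\big(\mathrm{Re}(z\bar\beta)\big)\,dx\,dy=i\beta u^{-2}e^{-\pi|\beta|^2/u}.$$
Poisson summation therefore gives
$$\Theta(u):=\sum_\alpha\epsilon(\alpha)f(\alpha)\,\alpha\,e^{-\pi u|\alpha|^2}=\frac{c^2}{u^2}\sum_{\gamma\in\mathfrak n}\epsilon(\gamma)f^*(\gamma)\,\gamma\,e^{-\pi c^2|\gamma|^2/u}.$$
Taking the Mellin transform, $Z(\epsilon f)=\pi\int_0^\infty\Theta(u)\,du$. Split this integral at $u=U^{-2}$. Use the first expression for $\Theta$ above that point and the second below it. ∎

We also use a standard fact. A Gauss sum of a primitive character modulo $\mathfrak c$ has absolute value at most $\sqrt{N\mathfrak c}$, and it vanishes if the additive character is imprimitive.

## 6. Large conductors

Put $W_U(x)=x^{-1}e^{-\pi x^2/U^2}$. For a non-zero ideal $\mathfrak a$ put $\mathcal S(\mathfrak a,U)=\sum_{0\ne\gamma\in\mathfrak a}W_U(|\gamma|)$.

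**Lemma 6.1.** If $N=N\mathfrak a$ and $z\ge1$, then
$$\mathcal S(\mathfrak a,z\sqrt N)\le\frac1{\sqrt N}\Big(\frac{2\pi z}{\sqrt q}+4\log(3z)\Big).$$

*Proof.* Write $U=z\sqrt N$ and $W=W_U$. Let $A=N\sqrt q/2$ be the covolume of $\mathfrak a$, and let $\lambda\ge\sqrt N$ be the length of a shortest non-zero vector. The lattice lies on lines parallel to this vector, spaced $d=A/\lambda$ apart. Hermite's bound $\lambda^2\le2A/\sqrt3$ gives $d^2\ge N\sqrt{3q}/4>N$.

The line through 0 contributes $2\sum_{k\ge1}W(k\lambda)$. On the $k$-th line, with $k\ne0$, the summand is unimodal. So that line contributes at most
$$W(|k|d)+\lambda^{-1}\int_{\mathbb R}W(|x+ikd|)\,dx.$$
By monotonicity, the integral terms sum to at most $A^{-1}\iint W(|x+iy|)\,dx\,dy=\pi U/A$. Hence
$$\mathcal S(\mathfrak a,U)\le\frac{\pi U}A+4\sum_{k\ge1}W(k\sqrt N).$$
Finally,
$$\sum_{k\ge1}\frac{e^{-\pi k^2/z^2}}k\le1+\log z+\int_1^\infty e^{-\pi x^2}\frac{dx}x<\log(3z).\qquad∎$$

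**Proposition 6.2.** If $L(\phi\chi,1)=0$, then
$$2^{n/2}\le53\sqrt{|R|}+7\log q.$$

*Proof.* The right side exceeds 64, so we may assume $n\ge13$. Let $f=\theta\delta_n$. By Lemma 3.1, $Z(\epsilon f)=0$. The sum defining $f^*$ is the product of a two-term sum and a Gauss sum of $\theta$. So $|f^*|\le2\sqrt{M_0}$.

Apply Lemma 5.1 with
$$z=(q^2M_0/2)^{1/4},\qquad U=2^{(n-1)/2}z,\qquad V=\sqrt M\,z.$$
The term $\alpha=1$ of $P(f,U)$ is $e^{-\pi/U^2}\ge1-\pi/U^2$. Every other non-zero term has $\alpha=1+\gamma$ with $0\ne\gamma\in\mathfrak p^{n-1}$. Then $|\gamma|\ge64$, so $|\alpha|\ge|\gamma|/c_0$ with $c_0=64/63$. By Lemma 6.1,
$$\begin{aligned}1&\le\frac\pi{U^2}+c_0\,\mathcal S(\mathfrak p^{n-1},c_0U)+2\sqrt{M_0}\,\mathcal S(\mathfrak n,V)\\&\le2^{-n/2}\Big[\frac12+(\sqrt2c_0+2)\Big(\frac{2\pi c_0z}{\sqrt q}+4\log(3c_0z)\Big)\Big].\end{aligned}$$
Here $\sqrt2c_0+2<3.5$ and $c_0z<1.21\sqrt{q|R|}$. So the bracket is at most
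$$27\sqrt{|R|}+19+7\log|R|+7\log q\le53\sqrt{|R|}+7\log q.\qquad∎$$

## 7. Small conductors

We use Burgess's inequality in explicit form ([IK, Ch. 12]; [Tr] gives a smaller constant). A sum of $(\frac xq)$ over $N$ consecutive integers has absolute value at most $b\sqrt N$, where
$$b=30\,q^{3/16}(\log q)^{1/2}.$$

**Lemma 7.1.** Let $f$ be periodic modulo $M\mathcal O$ with $|f|\le1$. Put $P_0(f)=\sum_{0\ne k\in\mathbb Z}\epsilon(k)f(k)/k$. Then
$$|P(f,U)-P_0(f)|\le b\sqrt M\Big(100\sqrt{U/q}+\frac{13}{\sqrt U}\Big).$$

*Proof.* Split a sum over $k$ into residue classes modulo $M$, apply Burgess's inequality to each class, and use Cauchy–Schwarz. For every $\alpha_0\in\mathcal O$ this gives
$$\Big|\sum_{k=1}^N(\epsilon f)(\alpha_0+k)\Big|\le b\sqrt{MN}.\tag{1}$$
In particular, both halves of the series $P_0(f)$ converge. Write $\alpha=x+iy$ and $\tau=\pi|\alpha|^2/U^2$. We treat each row $y\in\frac{\sqrt q}2\mathbb Z$ separately.

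*The row $y=0$.* Its difference from $P_0(f)$ has weight $w(x)=(1-e^{-\tau})/x$, and $|w'(x)|\le\min(2\pi U^{-2},x^{-2})$. By (1) and partial summation, the difference is at most
$$2b\sqrt M\int_0^\infty\sqrt x\,|w'(x)|\,dx\le2b\sqrt M\Big(\frac{4\pi}3+2\Big)U^{-1/2}\le13\,b\sqrt{M/U}.$$

*A row $y\ne0$.* Here $|y|>1$. So at most $|x|+1\le\sqrt2\,|\alpha|$ points of the row have abscissa between 0 and $x$. The weight $w(x)=e^{-\tau}/\bar\alpha$ satisfies
$$|w'(x)|\le|\alpha|^{-2}(1+2\tau)e^{-\tau}\le2|\alpha|^{-2}e^{-\pi y^2/(2U^2)}.$$
Also $\int_{\mathbb R}|\alpha|^{-3/2}dx\le6|y|^{-1/2}$. By (1) and partial summation, the row contributes at most
$$15\,b\sqrt M\,|y|^{-1/2}e^{-\pi y^2/(2U^2)}.$$
Since $\int_0^\infty y^{-1/2}e^{-\pi y^2/2}dy=\frac12\Gamma(\frac14)(\frac\pi2)^{-1/4}<1.63$, these rows together contribute at most
$$15\,b\sqrt M\cdot\frac4{\sqrt q}\cdot1.63\sqrt U\le100\,b\sqrt{MU/q}.\qquad∎$$

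Let $\rho$ be the restriction of $\omega$ to $\mathbb Z$. It is an odd Dirichlet character modulo $2^nq|R|$. If $R=1$, it is primitive of conductor $2^nq$, and it is quadratic exactly when $n=3$.

**Proposition 7.2.** If $L(\phi\chi,1)=0$, then
$$|L(1,\rho)|\le7000\,M^{5/4}q^{-1/16}(\log q)^{1/2}.$$

*Proof.* Write $\omega=\epsilon\nu$, where $\nu$ is primitive modulo $\mathfrak n$. Take $U=\sqrt{qM/2}$. By Lemmas 3.1 and 5.1, $P(\nu,U)+P(\nu^*,U)=0$.

Since $M\ge8$, the bound in Lemma 7.1 is at most $90\,bM^{3/4}q^{-1/4}$. Also $|\nu^*|\le\sqrt M$. Hence
$$|P_0(\nu)+P_0(\nu^*)|\le90\,(1+\sqrt M)\,bM^{3/4}q^{-1/4}.\tag{2}$$

We have $P_0(\nu)=2L(1,\rho)$. Next, $\mathfrak n\cap\mathbb Z=m\mathbb Z$ with $m=2^n|R|$. Primitivity gives $\nu^*(km)=\bar\nu(k)\nu^*(m)$ for all $k\in\mathbb Z$. Therefore
$$P_0(\nu^*)=\frac{\epsilon(m)\nu^*(m)}m\cdot2L(1,\bar\rho),\qquad\frac{|\nu^*(m)|}m\le\frac{\sqrt M}m=2^{j-n/2}\le\frac1{\sqrt2}.$$
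The last inequality uses $n\ge3$, and it prevents the two main terms from cancelling. The left side of (2) is thus at least $(2-\sqrt2)|L(1,\rho)|$. As $1+\sqrt M\le1.36\sqrt M$, the result follows. ∎

## 8. Proof of Theorem C(2) and C(3)

We use three known lower bounds for a non-principal Dirichlet character $\rho$ modulo $k$.

* **Siegel and Landau** [IK, Ch. 5]. For every $\varepsilon>0$, $|L(1,\rho)|\gg_\varepsilon k^{-\varepsilon}$.
* **Louboutin** [Lo]. If $\rho$ is primitive and not quadratic, then $|L(1,\rho)|\ge1/(10\log(k/\pi))$.
* **Tatuzawa** [Ta]. Let $0<\varepsilon<1/2$. With at most one exception, every primitive quadratic $\rho$ with $k\ge\max(e^{1/\varepsilon},e^{11.2})$ satisfies $L(1,\rho)>0.655\,\varepsilon k^{-\varepsilon}$.

Let $\mathcal Q$ be the set of primes $q$ such that $8q$ is the conductor of Tatuzawa's exception for $\varepsilon=1/800$. It has at most one element.

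By §4 we may assume $a=0$, and then $\kappa\neq1$, so $n\ge3$. Suppose $L(\phi\chi,1)=0$, and put $\ell=\log q$.

**Case $|R|\le q^{1/61}$.** Proposition 6.2 gives $M\le2^{n+2}R^2\ll|R|^3\ell^2$. Proposition 7.2 then gives
$$|L(1,\rho)|\ll|R|^{15/4}q^{-1/16}\ell^3\le q^{-1/976}\ell^3.$$
The modulus of $\rho$ is $O(q^2)$. So this contradicts the first lower bound once $q$ exceeds an absolute constant $q_0$. We take $q_0$ large enough that the theorem of Liu and Xu quoted in §9 also applies.

**Case $R=1$ and $\ell>800$.** Proposition 6.2 gives $2^n\le50\ell^2$, so $M\le200\ell^2$. Proposition 7.2 gives
$$|L(1,\rho)|\le e^{16}\ell^3e^{-\ell/16}<e^{-\ell/60}.\tag{3}$$
The last inequality holds at $\ell=800$, and hence for larger $\ell$ by monotonicity.

If $n\ge4$, Louboutin's bound gives $|L(1,\rho)|\ge1/(11\ell)$. If $n=3$ and $q\notin\mathcal Q$, Tatuzawa's bound gives $L(1,\rho)>e^{-8-\ell/800}$. Both contradict (3). This proves C(3).

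For C(2), the order of $\kappa$ is at least $2^{23}$, so $n\ge25$. We have just excluded this when $\ell>800$. When $\ell\le800$, Proposition 6.2 gives $2^{n/2}\le5653<2^{25/2}$, again a contradiction. ∎

## 9. Proof of Theorem B

**Lemma 9.1.** Let $K\subset E\subset E'\subset J_\infty$ with $E'/K$ finite. Suppose $L(\phi\chi,1)\ne0$ for all $\phi\in\Phi$ and all characters $\chi$ of $\mathrm{Gal}(E'/K)$ that do not factor through $\mathrm{Gal}(E/K)$. Then $B(E')\otimes\mathbb Q=B(E)\otimes\mathbb Q$. If $Ш(B/E)$ is finite, so is $Ш(B/E')$.

*Proof.* Up to isogeny, $\mathrm{Res}_{E'/\mathbb Q}B=\mathrm{Res}_{E/\mathbb Q}B\times C$ for an abelian variety $C/\mathbb Q$. The Galois representation of $C$ is the sum of the representations induced from the stated characters $\phi\chi$ and their complex conjugates. Each of these belongs to a weight two newform with non-zero central value.

By Faltings' isogeny theorem, $C$ is isogenous to a product of quotients $A$ of Jacobians $J_1(N)$, each with $L(A,1)\ne0$. For such $A$, both $A(\mathbb Q)$ and $Ш(A/\mathbb Q)$ are finite by Kato [Ka, Corollary 14.3], which in the CM case rests on work of Rubin. Ranks and finiteness of $Ш$ are preserved by isogeny and by restriction of scalars. ∎

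Apply Lemma 9.1 and Theorem C with $E'=J_n$, taking in turn $E=D_n$, $E=D_{22}$ (for $n\ge22$) and $E=D$. This proves the three equalities of Mordell–Weil spaces in Theorem B.

**The descent sequence.** By [CLL, §4] and [Li, Theorem 4.2], for all $q\equiv7\bmod8$ there is an exact sequence of Galois modules
$$0\to B(J_\infty)\otimes_{\mathcal B}\mathcal T_{\mathfrak P}/\mathcal B_{\mathfrak P}\to\mathrm{Hom}\big(X(J_\infty),B_{\mathfrak P^\infty}\big)\to Ш(B/J_\infty)(\mathfrak P)\to0.\tag{4}$$
Here $B_{\mathfrak P^\infty}\cong\mathbb Q_2/\mathbb Z_2$ as a group. Put $g=\dim_{\mathcal T}B(J_\infty)\otimes\mathbb Q$.

The group $\mathrm{Gal}(J_\infty/J_n)\cong\mathbb Z_2$ acts non-trivially on $B_{\mathfrak P^\infty}$, so $H^1(J_\infty/J_n,B_{\mathfrak P^\infty})=0$. Hence the groups $B(J_n)\otimes_{\mathcal B}\mathcal T_{\mathfrak P}/\mathcal B_{\mathfrak P}$ inject into the first term of (4). That term is therefore divisible of corank $g$. Theorem A now gives
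$$Ш(B/J_\infty)(\mathfrak P)\cong(\mathbb Q_2/\mathbb Z_2)^{2r+2t-3-g}.\tag{5}$$

**Part (1).** Let $\sigma$ generate $\mathrm{Gal}(J_\infty/D_\infty)$. It acts as $-1$ on $B_{\mathfrak P^\infty}$, since $J_\infty=D(B_{\mathfrak P^\infty})$. It acts trivially on the first term of (4), since $B(J_\infty)/B(D_\infty)$ is torsion. So the homomorphisms in the image of that term vanish on $(1+\sigma)X(J_\infty)$.

The restriction map $X(J_\infty)\to X(D_\infty)\cong\mathbb Z_2^{t-1}$ is $\sigma$-invariant and has finite cokernel. Thus $(1+\sigma)X(J_\infty)$ has rank at least $t-1$. By (4), $Ш(B/J_\infty)(\mathfrak P)$ has corank at least $t-1$, which is positive when $q\equiv15\bmod16$. When $q\equiv7\bmod16$ and $R=1$, the group vanishes by [CLL].

**Part (2)** was proved above.

**Part (3).** The characters $\phi$ and $\phi\chi_D$ are the twists of a canonical Hecke character by the discriminants $d=R$ and $d=-4R$. Their root numbers are $\mathrm{sign}(d)$ [Gr, Theorem 19.1.1], so one is $+1$ and the other is $-1$.

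Under $(*)$, the corresponding orders of vanishing at $s=1$ are 0 and 1. For $R=1$ this is [R1] together with [CLL, Theorem 4.5]. In general it follows from Liu–Xu [LX], who prove that the order is 0 or 1, according to the root number, whenever $|d|\le c(\varepsilon)q^{1/24-\varepsilon}$.

So $\mathrm{Res}_{D/\mathbb Q}B$ has analytic rank $2h$. It is isogenous to a product of quotients of Jacobians $J_0(N)$ whose newforms have analytic rank at most one. By Gross–Zagier [GZ] and Kolyvagin–Logachev [KoL], $B(D)$ has rank $2h$ and $Ш(B/D)$ is finite.

Lemma 9.1 and Theorem C(3) now show that every $Ш(B/J_n)$ is finite and that $g=1$. Substituting $g=1$ in (5) completes the proof. ∎
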